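\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\T}{\mathbb T}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\QG}{\mathcal G}
\newcommand*{\BG}{\mathbb B^{\mathcal G}}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\E}{\mathcal E}
\newcommand*{\F}{\mathcal F}
\newcommand*{\LL}{\mathcal L}
\newcommand*{\HH}{\mathcal H}
\newcommand*{\Four}{\mathcal A}
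\newcommand*{\I}{\mathcal I}
\newcommand*{\ID}{\textup{id}}
\newcommand*{\si}{\textup{si}}
\newcommand*{\dd}{\textup d}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\wot}{\mathbin{\overline{\otimes}}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand{\KET}[1]{\mathopen|#1\rangle\!\rangle}
\newcommand{\BRA}[1]{\langle\!\langle#1\mathclose|}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\clspan}{\overline{span}}

\begin{document}
\title[Equivariant stabilisation without adjoints]{Equivariant stabilisation without adjoints\\ for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We strengthen the Equivariant Stabilisation Theorem of Buss and Meyer. A countably generated Hilbert module with a coaction of a locally compact quantum group is absorbed by the regular module as soon as it is a closed submodule of it, complemented or not. It is also enough that the coefficients between the vectors of one generating set be square-integrable. Such a module with \(n\) generators embeds into \(n\) copies of \(B\otimes L^2(\QG)\). Square-integrability passes to all closed equivariant submodules, which answers a question of Buss and Meyer. Examples mark the limits of these results.
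\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This article improves the equivariant version of Kasparov's Stabilisation Theorem, which is due to Ralf Meyer~\cite{Meyer} for locally compact groups and to Alcides Buss and Ralf Meyer~\cite{BM} for locally compact quantum groups. We begin with group actions, where the problem is already visible.

Let a locally compact group~\(G\) act on a \(C^*\)-algebra~\(B\) and on a Hilbert \(B\)-module~\(\E\). Two vectors have the coefficient \(c_{\xi\eta}(g)\defeq\langle g\xi,\eta\rangle\). A vector~\(\xi\) is called square-integrable if \(c_{\xi\eta}\in L^2(G,B)\) for \emph{every} \(\eta\in\E\), and the module is called square-integrable if such vectors are dense. For countably generated~\(\E\), Meyer shows that this is equivalent to the existence of an equivariant unitary
\[
\E\oplus L^2(G,B)^\infty\cong L^2(G,B)^\infty ,
\]
and also to the existence of an \emph{adjointable} equivariant isometry \(\E\to L^2(G,B)^\infty\). The extensions to quantum groups in~\cite{BM} and to twisted actions in~\cite{Huang} have the same hypotheses.

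For Hilbert spaces, much less is needed. Adjoints exist automatically. And by a theorem of Roger Godement~\cite{Godement}, a representation with a cyclic vector~\(\xi\) embeds into \(L^2(G)\) once the single function~\(c_{\xi\xi}\) is square-integrable; Volker Runde and Ami Viselter~\cite{RV} prove a version of this for co-amenable quantum groups. These facts depend on orthogonal complements and on the spectral theory of unbounded operators, and neither tool is available for Hilbert modules. The substitute for Godement's Theorem that is in use there assumes that~\(c_{\xi\xi}\) has compact support, so that the operators involved are bounded (see \cite{AD} and \cite[Lemma 3.13]{BEW}). Buss and Meyer leave open whether square-integrability passes to submodules without a complement or, equivalently, whether integrability passes to hereditary subalgebras \cite[end of \S5.3]{BM}.

We show that the Hilbert space picture is nevertheless correct. Let~\(\QG\) be any locally compact quantum group, let~\(\LL\) be the Hilbert space of its left regular corepresentation, and let~\(B\) carry any coaction of~\(\QG\). Our main result, Theorem~\ref{the:main}, says that for a countably generated equivariant Hilbert \(B\)-module~\(\E\), each of the following conditions is equivalent to
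\[
\E\oplus B\otimes\LL^\infty\cong B\otimes\LL^\infty:
\]
\begin{itemize}
\item \(\E\) admits an equivariant isometry, adjointable or not, into a square-integrable module;
\item \(c_{\xi\xi}\) is square-integrable for a dense set of~\(\xi\);
\item \(c_{\xi\eta}\) is square-integrable for \(\xi,\eta\) in some generating set;
\item the coefficients of~\(\E\) are limits of coefficients of \(B\otimes\LL^\infty\) in the Fourier--Stieltjes norm.
\end{itemize}
If such a module has \(n\) generators, then it embeds into \((B\otimes\LL)^n\) (Theorem~\ref{the:copies}). For \(n=1\), this gives Godement's Theorem with coefficients in any \(C^*\)-algebra. If~\(\LL\) is separable and~\(B\) is \(\sigma\)-unital, then countable generation may be replaced by the necessary condition that stabilisation hold non-equivariantly (Theorem~\ref{the:large}). To our knowledge, these results are new even for \(G=\Z\).

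The difficulty is that our hypotheses do not visibly provide any adjointable equivariant operator. They do provide equivariant operators between biduals. We study these in Section~\ref{sec:bidual} and show that, on a square-integrable module, they are weak limits of adjointable ones. Convexity converts weak approximation into norm approximation on finitely many vectors, as in William Arveson's construction of quasi-central approximate units~\cite{Arveson}. The remaining work is to make successive approximations converge. This is done for submodules in Section~\ref{sec:sub}, where we answer the question of Buss and Meyer without any countability assumption, and for coefficients in Section~\ref{sec:coef}. Section~\ref{sec:stab} contains the main theorems, together with examples showing that several further weakenings of the hypotheses are impossible.

\section{Preliminaries on equivariant Hilbert modules}
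\label{sec:prelim}

We keep the conventions of~\cite{BM}. Inner products are linear in the second variable, and \(\abs{\xi}^2\defeq\langle\xi,\xi\rangle\).

Let \((\QG,\Delta)\) be a reduced locally compact quantum group with left Haar weight~\(\varphi\) and GNS map~\(\Lambda\) into~\(\LL\). Let \(M,\hat M\subseteq\Bound(\LL)\) be the von Neumann algebras of~\(\QG\) and its dual. The predual \(L^1(\QG)\) of~\(M\) is an algebra for \(\omega'\star\omega\defeq(\omega'\otimes\omega)\Delta\). Products span a dense subspace because~\(\Delta\) is injective. We need the following standard facts (see \cite{KV,KVvN}). The left and right multiplicative unitaries \(W\in\Mult(\QG\otimes\hat\QG)\) and~\(V\) satisfy
\begin{gather*}
\Delta(x)=W^*(1\otimes x)W=V(x\otimes1)V^*,\\
(\Delta\otimes\ID)(W)=W_{13}W_{23},\qquad(\ID\otimes\hat\Delta)(W)=W_{13}W_{12}.
\end{gather*}
The slices \((\ID\otimes\omega)(V)\) for \(\omega\in L^1(\QG)\) are dense in a non-degenerate \(C^*\)-algebra~\(\hat\QG^{\textup c}\) with commutant~\(\hat M\), and \(M\cap\hat M=\C\). Let \(\I\subseteq L^1(\QG)\) consist of those~\(\omega\) for which there is \(v_\omega\in\LL\) with
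\[
\omega(y^*)=\langle\Lambda(y),v_\omega\rangle\qquad\text{whenever \(y\in M\) and \(\varphi(y^*y)<\infty\).}
\]
This is a dense left ideal, the vectors~\(v_\omega\) are dense in~\(\LL\), and \(v_{\omega'\star\omega}=\lambda(\omega')v_\omega\), where \(\lambda(\omega')\defeq(\omega'\otimes\ID)(W)\).

Fix a \(C^*\)-algebra~\(B\) with a coaction, that is, a non-degenerate, coassociative \(^*\)-homomorphism \(B\to\Mult(B\otimes\QG)\). We assume neither injectivity nor continuity. An \emph{equivariant module} is a Hilbert \(B\)-module~\(\E\) with a coassociative map \(\E\to\Mult(\E\otimes\QG)\) that is compatible with the module structure and inner product and whose image, multiplied by \(B\otimes\QG\), spans a dense subspace of \(\E\otimes\QG\) \cite[Definition 5.1]{BM}. We write~\(\delta\) for all these coactions and for their extensions to multipliers and linking algebras. The module \(B\otimes\LL\) carries the diagonal coaction, and
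\[
\HH\defeq B\otimes\LL^\infty
\]
is the sum of countably many copies of it. We identify finite and countable sums of copies of~\(\HH\) with~\(\HH\).

For \(\xi,\eta\in\Mult(\E)=\Bound(B,\E)\) and \(\omega\in L^1(\QG)\), put
\[
\omega\star\xi\defeq(\ID\otimes\omega)\delta(\xi)\in\Mult(\E),\qquad
c_{\xi\eta}\defeq\delta(\xi)^*(\eta\otimes1)\in\Mult(B\otimes\QG).
\]
The first formula defines a left \(L^1(\QG)\)-module structure. In \(\Mult(B\otimes\LL)\), it gives \(\omega\star(1\otimes v)=1\otimes\lambda(\omega)v\). The \emph{coefficient}~\(c_{\xi\eta}\) is determined by its slices \((\ID\otimes\bar\omega)(c_{\xi\eta})=\langle\omega\star\xi,\eta\rangle\), where \(\bar\omega(y)\defeq\overline{\omega(y^*)}\).

We call~\(c_{\xi\eta}\) \emph{square-integrable} if it lies in \(\dom(\ID\otimes\Lambda)\). In that case, \(f\defeq(\ID\otimes\Lambda)(c_{\xi\eta})\in\Mult(B\otimes\LL)\) satisfies
\begin{equation}
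\label{eq:L2}
\langle\omega\star\xi,\eta\rangle=\langle1\otimes v_\omega,f\rangle\qquad\text{for all \(\omega\in\I\).}
\end{equation}
Indeed, let~\(\theta\) be a state on~\(B\) and \(y\defeq(\theta\otimes\ID)(c_{\xi\eta})\). The Schwarz inequality gives \(\varphi(y^*y)<\infty\). We have \(\langle v,\Lambda(y)\rangle=\theta(\langle1\otimes v,f\rangle)\) for~\(v\) in the range of~\(\Lambda\) and hence for all~\(v\). Now take \(v=v_\omega\).

Let~\(\E_\si\) be the space of all \(\xi\in\E\) such that~\(c_{\xi\eta}\) is square-integrable for every \(\eta\in\E\). The module~\(\E\) is \emph{square-integrable} if~\(\E_\si\) is dense.

\begin{definition}
For \(S\subseteq\Mult(\E)\), let
\[
[S]\defeq\clspan\{(\omega\star\xi)b\mid\omega\in L^1(\QG),\ \xi\in S,\ b\in B\}\subseteq\E .
\]
A subset \(S\subseteq\E\) \emph{\(\QG\)-generates}~\(\E\) if \([S]=\E\).
\end{definition}

For a continuous group action and \(S\subseteq\E\), this is the smallest closed invariant submodule that contains~\(S\). In general, \([S]\) need not contain~\(S\), and we shall not assume that the coaction restricts to it.

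Let \(\BG(\E,\F)\) be the space of adjointable equivariant operators. We use the following results of Buss and Meyer.

\begin{proposition}[{\cite[5.17, 5.20, 5.24--5.27, 6.2]{BM}}]
\label{pro:BM}
Let~\(\E\) be an equivariant module.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \([\E]=\E\).
\item If \(\xi\in\E_\si\), then \(\BRA{\xi}\colon\eta\mapsto(\ID\otimes\Lambda)(c_{\xi\eta})\) belongs to \(\BG(\E,B\otimes\LL)\). Its adjoint is denoted by \(\KET{\xi}\).
\item If \(\xi\in\E_\si\) and \(x\in\BG(\E)\), then \(x\xi\in\E_\si\) and \(\KET{x\xi}=x\KET{\xi}\).
\item A vector~\(\xi\) lies in~\(\E_\si\) if and only if \(\xi\xi^*\in\Comp(\E)\) is integrable, that is, \(\delta(\xi\xi^*)\in\dom(\ID\otimes\varphi)\).
\item Direct sums of copies of \(B\otimes\LL\) are square-integrable.
\end{enumerate}
\end{proposition}

Equation~\eqref{eq:L2} gives
\begin{equation}
\label{eq:KET}
\KET{\xi}(b\otimes v_\omega)=(\omega\star\xi)b\qquad\text{for \(\xi\in\E_\si\), \(\omega\in\I\), \(b\in B\).}
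\end{equation}
So the range of \(\KET{\xi}\) is dense in~\([\xi]\), and so is the range of \(\KET{\xi}\BRA{\xi}\). Let
\[
J(\E)\defeq\clspan\{\KET{\xi}\BRA{\eta}\mid\xi,\eta\in\E_\si\}.
\]
This is a closed ideal in \(\BG(\E)\) by~(c). If~\(\E\) is square-integrable, then \(J(\E)\) acts non-degenerately on~\(\E\) by~(a).

\section{Equivariant operators between biduals}
\label{sec:bidual}

Let~\(K\) be the Hilbert space of the universal representation of~\(B\) and let \(\tilde\E\defeq\E\otimes_BK\). We view vectors in \(\Mult(\E)\) as operators \(K\to\tilde\E\). The linking algebra \(A=\Comp(\E\oplus\F\oplus B)\) of two equivariant modules acts on \(\tilde\E\oplus\tilde\F\oplus K\). Its weak closure there is~\(A^{**}\) because~\(A\) is Morita equivalent to~\(B\). Thus \(\E^{**}\) and \(\Comp(\E,\F)^{**}\) are corners of a von Neumann algebra. The coaction on~\(A\) extends to a normal, coassociative \(^*\)-homomorphism \(\delta\colon A^{**}\to A^{**}\wot M\). We put
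\[
N(\E,\F)\defeq\{z\in\Comp(\E,\F)^{**}\mid\delta(z)=z\otimes1\},\qquad N(\E)\defeq N(\E,\E).
\]
These spaces are weak\(^*\) closed, stable under products and adjoints, and compatible with finite direct sums. Defining \(\omega\star\xi\) for \(\xi\in\E^{**}\) as before, we have
\begin{equation}
\label{eq:commute}
z(\omega\star\xi)=\omega\star(z\xi)\qquad\text{for \(z\in N(\E,\F)\), \(\xi\in\E^{**}\), \(\omega\in L^1(\QG)\).}
\end{equation}

An \emph{isometry} \(\E\to\F\) is a module map that preserves inner products; no adjoint is required. Any bounded module map \(T\colon\E\to\F\) defines an element of \(\Comp(\E,\F)^{**}\). It is \emph{equivariant} if \(\delta(T\xi)=(T\otimes1)\delta(\xi)\) for all \(\xi\in\E\). This is equivalent to \(T\in N(\E,\F)\) and, by slicing, to \(T((\omega\star\xi)b)=(\omega\star T\xi)b\) for all \(\omega,\xi,b\).

The \emph{support} of a closed submodule \(\F\subseteq\E\) is the projection \(P\in\Comp(\E)^{**}\) onto~\(\tilde\F\). It is the strong limit of an approximate unit of \(\Comp(\F)\subseteq\Comp(\E)\). Hence \(P\E^{**}\) is the weak\(^*\) closure of~\(\F\), and \(\F=\E\cap P\E^{**}\) by the Hahn--Banach Theorem.

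\begin{lemma}
\label{lem:support}
For any \(S\subseteq\Mult(\E)\), the support~\(P\) of~\([S]\) belongs to \(N(\E)\).
\end{lemma}

\begin{proof}
The projection~\(P\) is the supremum of the range projections of the operators \(\omega\star\xi\) with \(\xi\in S\). By normality, \(\delta(P)\) is the supremum of the range projections of
\[
\delta(\omega\star\xi)=(\ID\otimes\ID\otimes\omega)\bigl(V_{23}\,\delta(\xi)_{12}V_{23}^*\bigr).
\]
Let~\(\omega\) run through all vector functionals. Since~\(V_{23}^*\) is unitary, omitting it does not change the closed span of the ranges. So \(\delta(P)\) projects onto
\[
\mathcal R=\clspan\,(1\otimes\hat\QG^{\textup c})\,\delta(S)\,(K\otimes\LL).
\]
Hence \(\delta(P)\) commutes with \(1\otimes\hat\QG^{\textup c}\). Its second leg therefore lies in \(M\cap\hat M=\C\), that is, \(\delta(P)=P'\otimes1\). The range of~\(P'\) is the closed span of the vectors \((1\otimes v^*)r\) with \(v\in\LL\), \(r\in\mathcal R\). As~\(\hat\QG^{\textup c}\) is non-degenerate, this is the closed span of \((L^1(\QG)\star S)K\). Thus \(P'=P\).
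\end{proof}

By~\eqref{eq:commute}, it follows that \([S]\) is stable under the maps \(\zeta\mapsto(\omega\star\zeta)b\). Notice also that \((P\otimes1)\delta(\xi b)=\delta(\xi b)\) for \(\xi\in S\), \(b\in B\), so that \([SB]\subseteq[S]\). Together with \([\E]=\E\), this shows that a set which generates~\(\E\) as a Hilbert module also \(\QG\)-generates~it.

\begin{lemma}
\label{lem:orthogonal}
Let \(\xi,\eta\in\Mult(\E)\) and \(c_{\xi\eta}=0\). Then \(\langle\xi',\eta'\rangle=0\) and \(c_{\xi'\eta'}=0\) for all \(\xi'\in[\xi]\) and \(\eta'\in[\eta]\).
\end{lemma}

\begin{proof}
Let~\(P\) be the support of~\([\xi]\). The hypothesis means \(P\eta=0\). Lemma~\ref{lem:support} and~\eqref{eq:commute} give \(P\eta'=0\). On the other hand, \(P\xi'=\xi'\) and so \((P\otimes1)\delta(\xi')=\delta(\xi')\).
\end{proof}

Let~\(\Omega\) be the algebraic tensor product of \(L^1(\QG)\) and~\(B\). A tuple \(\xi\in\E^n\) defines a linear map \(\Omega^n\to\E\), \(t\mapsto\xi(t)\), which sends \(\omega\otimes b\) in the \(i\)th summand to \((\omega\star\xi_i)b\).

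\begin{lemma}
\label{lem:partial}
Let \(\xi\in\E^n\) and \(\eta\in\F^n\) satisfy \(\abs{\xi(t)}^2=\abs{\eta(t)}^2\) for all \(t\in\Omega^n\). Then there is a partial isometry \(u\in N(\E,\F)\) with \(u\xi(t)=\eta(t)\) and \(u^*\eta(t)=\xi(t)\) for all~\(t\).
\end{lemma}

\begin{proof}
By polarisation, \(\xi(t)k\mapsto\eta(t)k\) for \(k\in K\) extends to an isometry on the closed span of these vectors. Extend it by zero to \(u\colon\tilde\E\to\tilde\F\). The support of \([\xi_1\oplus\eta_1,\dotsc,\xi_n\oplus\eta_n]\) is
\[
\frac12\begin{pmatrix}u^*u&u^*\\u&uu^*\end{pmatrix}.
\]
It lies in \(N(\E\oplus\F)\) by Lemma~\ref{lem:support}.
\end{proof}

The next proof uses part of the Biduality Theorem \cite[Theorem 2.6(1)]{Vaes}: if~\(\Theta\) is an injective right action of a locally compact quantum group with GNS space~\(\LL\) on a von Neumann algebra~\(N\), then \(\Theta(N)\) and \(1\otimes\Bound(\LL)\) generate \(N\wot\Bound(\LL)\).

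\begin{proposition}
\label{pro:dense}
If~\(\E\) is square-integrable, then \(\BG(\E)\) is weak\(^*\) dense in \(N(\E)\).
\end{proposition}

\begin{proof}
First let \(\E=B\otimes\LL\). Write \(A=\Comp(\E)\) and \(N=N(\E)\), and let \(N_0\subseteq N\) be the weak\(^*\) closure of \(\BG(\E)\). There is a non-degenerate \(^*\)-homomorphism \(\pi\colon\QG\to\Mult(A)\) with \(\delta\pi=(\pi\otimes\ID)\Delta\) \cite[proof of Proposition 4.22]{BM}. Put
\[
X\defeq(\pi\otimes\ID)(W),\qquad\Theta(x)\defeq X\delta(x)X^*\quad\text{for \(x\in A^{**}\).}
\]
We have \((\delta\otimes\ID)(X)=X_{13}W_{23}\) and \((\delta\otimes\ID)\delta(x)=W_{23}^*\delta(x)_{13}W_{23}\). Therefore, \((\delta\otimes\ID)\Theta(x)=\Theta(x)_{13}\). If \(x\in A\), then \(\Theta(x)\in\Mult(A\otimes\Comp(\LL))\), so its slices by normal functionals on \(\Bound(\LL)\) are invariant multipliers of~\(A\). By normality,
\[
\Theta(A^{**})\subseteq N_0\wot\Bound(\LL).
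\]
For \(z\in N\), we get \(\Theta(z)=X(z\otimes1)X^*\in N_0\wot\hat M\). Since \((\ID\otimes\hat\Delta^{\textup{op}})(X)=X_{12}X_{13}\), the restriction of~\(\Theta\) is an injective right action of \((\hat M,\hat\Delta^{\textup{op}})\) on~\(N\). The Biduality Theorem now gives \(N\wot\Bound(\LL)\subseteq N_0\wot\Bound(\LL)\), whence \(N=N_0\).

Now let~\(\E\) be any square-integrable module and \(z\in N(\E)\). For \(\xi,\eta\in\E_\si\), the first case applies to \(\BRA{\eta}z\KET{\xi}\). Hence \(jzj'\) lies in the weak\(^*\) closure of \(\BG(\E)\) for all \(j,j'\in J(\E)\). An approximate unit of \(J(\E)\) converges strongly to~\(1\) on~\(\tilde\E\), so~\(z\) lies in this closure as well.
\end{proof}

\begin{lemma}
\label{lem:transfer}
Let~\(\E\) be square-integrable and let \(z\in N(\E)\) be a contraction that satisfies finitely many inequalities of the forms
\[
\norm{zw-w'}<r\qquad\text{or}\qquad\norm{z^*w-w'}<r
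\]
with \(w,w'\in\E\). Then some contraction \(x\in\BG(\E)\) satisfies the same inequalities, and it may be chosen positive if~\(z\) is. If \(Pz=z\) for the support~\(P\) of a closed submodule~\(\F\), then we may also make \(\norm{(1-P)xw}\) as small as we like for finitely many given \(w\in\E\).
\end{lemma}

\begin{proof}
By Goldstine's Theorem, each inequality places \(zw\) or \(z^*w\) in the weak\(^*\) closure of a ball in~\(\E\) with centre~\(w'\) and radius less than~\(r\). If \(Pz=z\), then \(zw\) is in the weak\(^*\) closure of~\(\F\). So we are given vectors \(w_1,\dotsc,w_m\) and convex sets \(C_1,\dotsc,C_m\subseteq\E\) with \(z^{(k)}w_k\) in the weak\(^*\) closure of~\(C_k\), where each \(z^{(k)}\) stands for~\(z\) or~\(z^*\). Consider all tuples \((x^{(k)}w_k-c_k)_k\in\E^m\) with \(c_k\in C_k\) and with~\(x\) a contraction in \(\BG(\E)\), positive if~\(z\) is. They form a convex set. By Proposition~\ref{pro:dense} and Kaplansky's Density Theorem, its weak closure contains~\(0\). Hence so does its norm closure.
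\end{proof}

\section{Square-integrable vectors in submodules}
\label{sec:sub}

Lemma~\ref{lem:transfer} produces adjointable operators that map some given vectors close to a submodule. We want to improve them step by step. To keep control of the adjoints, we work with positive operators throughout. The following variant of the shorted operator of~\cite{AT} makes this possible.

\begin{lemma}
\label{lem:short}
Let \(x\in N(\E)\) be a positive contraction, let \(P\in N(\E)\) be a projection, \(Q\defeq1-P\), and \(\eps>0\). There is \(z\in N(\E)\) with \(0\le z\le P\) and
\[
\norm{(x-z)w}\le2\eps\norm{w}+\eps^{-1}\norm{Qxw}\qquad\text{for all \(w\in\E\).}
\]
\end{lemma}

\begin{proof}
Let \(e\defeq Qx^{1/2}\) and let~\(s\) be the spectral projection of \(e^*e\) for \([0,\eps^2]\). Then \(\norm{es}\le\eps\) and \(1-s\le\eps^{-2}e^*e\). Put \(y\defeq x^{1/2}sx^{1/2}\) and \(z\defeq PyP\). We have
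\[
\norm{(x-y)w}\le\norm{(1-s)x^{1/2}w}\le\eps^{-1}\norm{ex^{1/2}w}=\eps^{-1}\norm{Qxw}.
\]
Moreover, \(\norm{Qy}\le\eps\) and \(y-z=Qy+PyQ\), so \(\norm{y-z}\le2\eps\).
\end{proof}

\begin{proposition}
\label{pro:iterate}
Let~\(\E\) be square-integrable and let \(\F\subseteq\E\) be a closed submodule with support \(P\in N(\E)\). Let \(w_0\in\F\), \(w_1,w_2,\dotsc\in\E\), and \(\eps>0\). There are positive contractions \(x_n\in\BG(\E)\) such that \(\lim_nx_nw_k\) exists and belongs to~\(\F\) for each \(k\ge0\), and \(\norm{\lim_nx_nw_0-w_0}<\eps\).
\end{proposition}

\begin{proof}
After rescaling, we may assume \(\norm{w_k}\le1\). Put \(Q\defeq1-P\) and \(\eps_n\defeq2^{-n}\eps/7\). We construct~\(x_n\) for \(n\ge0\) with
\[
\norm{Qx_nw_k}<\eps_n^2,\qquad\norm{x_{n+1}w_k-x_nw_k}<3\eps_n\qquad\text{for \(k\le n\).}
\]
Lemma~\ref{lem:transfer} for \(z=P\) gives~\(x_0\) with \(\norm{Qx_0w_0}<\eps_0^2\) and \(\norm{x_0w_0-w_0}<\eps_0\). Given~\(x_n\), Lemma~\ref{lem:short} gives \(z\in N(\E)\) with \(0\le z\le P\) and \(\norm{zw_k-x_nw_k}<3\eps_n\) for \(k\le n\). Lemma~\ref{lem:transfer} turns~\(z\) into~\(x_{n+1}\). Each sequence \((x_nw_k)_n\) is Cauchy, and~\(Q\) annihilates its limit. Finally, \(\eps_0+3\sum\eps_n=\eps\).
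\end{proof}

\begin{theorem}
\label{the:sub}
Let~\(\E\) be a square-integrable equivariant module and \(S\subseteq\E\). Then \([S]\cap\E_\si\) is dense in~\([S]\). In particular, any equivariant module with an equivariant isometry into~\(\E\) is square-integrable.
\end{theorem}

\begin{proof}
It suffices to approximate \((\omega\star\xi)b\) for \(\xi\in S\), \(\omega\in L^1(\QG)\), \(b\in B\). The Cohen--Hewitt Factorisation Theorem, used twice, gives \(j,j'\in J(\E)\) and \(\zeta,w'\in\E\) with
\[
\xi=j\zeta,\qquad w_0\defeq(\omega\star\zeta)b=j'w'.
\]
By~\eqref{eq:KET} and the definition of \(J(\E)\), there is a sequence \(w_1,w_2,\dotsc\) in~\(\E\) such that \(\E_0\defeq[w_1,w_2,\dotsc]\) contains the ranges of \(j'\) and~\(j^*\). Apply Proposition~\ref{pro:iterate} to \(\F\defeq[\zeta]\), which is allowed by Lemma~\ref{lem:support}. The resulting operators~\(x_n\) are equivariant contractions, so they converge pointwise on~\(\E_0\), with limits in~\(\F\).

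Thus both \(jx_nj'\) and its adjoint \((j')^*x_nj^*\) converge pointwise on all of~\(\E\). The limit~\(y\) of \(jx_nj'\) belongs to \(\BG(\E)\), and \(y\E\subseteq j[\zeta]\subseteq[\xi]\). Proposition~\ref{pro:BM}(c) gives \(y\E_\si\subseteq[S]\cap\E_\si\). Hence \(yw'\) lies in the closure of \([S]\cap\E_\si\). And
\[
\norm{yw'-(\omega\star\xi)b}=\norm{j(\lim x_nw_0-w_0)}\le\norm{j}\,\eps ,
\]
where \(\eps>0\) is arbitrary and~\(j\) does not depend on it.

If \(R\colon\E'\to\E\) is an equivariant isometry, then \([R\E']=R[\E']=R\E'\) and \(c_{R\xi,R\eta}=c_{\xi\eta}\). So \(R^{-1}(\E_\si)\) is a dense subspace of~\(\E'\) contained in~\(\E'_\si\).
\end{proof}

A coaction on a \(C^*\)-algebra~\(B\) is \emph{integrable} if the integrable elements are dense in~\(B^+\) or, equivalently, if~\(B\) is square-integrable as a module over itself \cite[Example 5.22]{BM}. Call a hereditary subalgebra \(C\subseteq B\) \emph{invariant} if the coaction restricts to one on the Hilbert module \(\overline{CB}\), and hence induces one on \(C=\Comp(\overline{CB})\). For continuous group actions, this is ordinary invariance.

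\begin{corollary}
\label{cor:hereditary}
Let~\(C\) be an invariant hereditary subalgebra of a \(C^*\)-algebra~\(B\) with an integrable coaction. Then the coaction on~\(C\) is integrable. Even the elements of~\(C^+\) that are integrable in~\(B\) are dense in~\(C^+\).
\end{corollary}

\begin{proof}
Given \(c\in C^+\), approximate \(c^{1/2}\) by \(\xi\in\overline{CB}\cap B_\si\). Then \(\xi\xi^*\in C^+\) is close to~\(c\). It is integrable in both algebras by Proposition~\ref{pro:BM}(d).
\end{proof}

\section{Coefficients of the regular module}
\label{sec:coef}

The coefficients \(c_{\xi\eta}\) with \(\xi,\eta\in\F\), where~\(\F\) runs through all equivariant modules, form a linear subspace of \(\Mult(B\otimes\QG)\). It carries the \emph{Fourier--Stieltjes norm}
\[
\norm{c}_{\textup{FS}}\defeq\inf\{\norm{\xi}\,\norm{\eta}\mid c=c_{\xi\eta}\}.
\]
For the triangle inequality, rescale so that \(\norm\xi=\norm\eta\) and take direct sums.

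\begin{definition}
Let~\(\Four\) be the closure of the subspace \(\{c_{\alpha\beta}\mid\alpha,\beta\in\HH\}\) in this normed space.
\end{definition}

For a group and \(B=\C\), this is the Fourier algebra.

\begin{lemma}
\label{lem:L2}
Let \(\xi,\eta\in\E\). If~\(c_{\xi\eta}\) is square-integrable, then \(c_{\xi'\eta'}\in\Four\) for all \(\xi'\in[\xi]\) and \(\eta'\in[\eta]\).
\end{lemma}

\begin{proof}
Let \(f\defeq(\ID\otimes\Lambda)(c_{\xi\eta})\) and \(\omega\in\I\). For all \(\omega'\in L^1(\QG)\), equation~\eqref{eq:L2} gives
\[
\langle\omega'\star\omega\star\xi,\eta\rangle=\langle1\otimes\lambda(\omega')v_\omega,f\rangle=\langle\omega'\star(1\otimes v_\omega),f\rangle .
\]
So the coefficient of the multipliers \((\omega\star\xi)\oplus(1\otimes v_\omega)\) and \(\eta\oplus(-f)\) vanishes. By Lemma~\ref{lem:orthogonal}, \(c_{\xi'\eta'}\) is a coefficient of \(B\otimes\LL\) if \(\xi'=(\omega'\star\omega\star\xi)b\) and \(\eta'=(\omega''\star\eta)b'\). Such vectors span dense subspaces of \([\xi]\) and~\([\eta]\).
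\end{proof}

Our goal is to embed a module with coefficients in~\(\Four\) into~\(\HH\). We first do this approximately and in the bidual.

\begin{lemma}
\label{lem:local}
Suppose that all coefficients of~\(\E\) lie in~\(\Four\). For \(\zeta_1,\dotsc,\zeta_m\in\E\) and \(\eps>0\), there are a contraction \(R\in N(\E,\HH)\) and vectors \(h_1,\dotsc,h_m\in\HH\) with
\[
\norm{R\zeta_k-h_k}<\eps,\qquad\norm{R^*h_k-\zeta_k}<\eps\qquad\text{for \(k=1,\dotsc,m\).}
\]
\end{lemma}

\begin{proof}
Since \([\E]=\E\) and~\(\eps\) is arbitrary, we may assume \(\zeta_k=\xi(t_k)\) for some \(\xi\in\E^n\) and \(t_k\in\Omega^n\), and it is enough to get the bound~\(4\eps\).

Write each \(c_{\xi_i\xi_j}\) as a coefficient of~\(\HH\) plus a coefficient of two very short vectors in some equivariant module. Taking direct sums over the pairs \((i,j)\), we get an equivariant module~\(\F\) and tuples \(\alpha',\alpha''\in\HH^n\) and \(\sigma',\sigma''\in\F^n\) with
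\[
c_{\xi_i\xi_j}=c_{\alpha'_i\alpha''_j}+c_{\sigma'_i\sigma''_j}\qquad\text{for all \(i,j\),}
\]
and with \(\norm{\sigma'(t_k)},\norm{\sigma''(t_k)}<\eps\) for all~\(k\). Lemma~\ref{lem:orthogonal}, applied in \(\E\oplus\HH\oplus\F\), yields
\[
\abs{\xi(t)}^2=\langle\alpha'(t),\alpha''(t)\rangle+\langle\sigma'(t),\sigma''(t)\rangle .
\]
Let \(\alpha,\beta\defeq(\alpha'\pm\alpha'')/2\) and \(\sigma,\tau\defeq(\sigma'\pm\sigma'')/2\). Taking real parts gives
\begin{equation}
\label{eq:balance}
\abs{\xi(t)}^2+\abs{\beta(t)}^2+\abs{\tau(t)}^2=\abs{\alpha(t)}^2+\abs{\sigma(t)}^2\qquad\text{for all \(t\in\Omega^n\).}
\end{equation}
Here \(\norm{\sigma(t_k)},\norm{\tau(t_k)}<\eps\), but \(\mu\defeq\max_k\norm{\beta(t_k)}\) may be large.

For any \(\alpha,\beta\in\HH^n\) that satisfy~\eqref{eq:balance}, Lemma~\ref{lem:partial} provides a partial isometry \(u\in N(\HH\oplus\F,\E\oplus\HH\oplus\F)\) that maps \((\alpha\oplus\sigma)(t)\) to \((\xi\oplus\beta\oplus\tau)(t)\), and whose adjoint maps it back. Denote its matrix entries \(\HH\to\E\) and \(\HH\to\HH\) by \(R^*\) and~\(z\). Then
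\begin{equation}
\label{eq:entries}
\begin{gathered}
\norm{R^*\alpha(t_k)-\zeta_k}<\eps,\qquad\norm{R\zeta_k-\alpha(t_k)}<\mu+\eps,\\
\norm{z\alpha(t_k)-\beta(t_k)}<\eps .
\end{gathered}
\end{equation}
If \(\mu<3\eps\), we are done with \(h_k\defeq\alpha(t_k)\).

Otherwise, we decrease~\(\mu\) without changing \(\sigma\) and~\(\tau\). Lemma~\ref{lem:transfer} and~\eqref{eq:entries} give a contraction \(x\in\BG(\HH)\) with \(\norm{x\alpha(t_k)-\beta(t_k)}<\eps\) for all~\(k\). Put
\[
\gamma_\pm\defeq\tfrac12\bigl(r(\beta+x\alpha)\pm r^{-1}(\beta-x\alpha)\bigr)\in\HH^n,\qquad r\defeq\sqrt{\eps/(2\mu+\eps)}.
\]
Then \(\abs{\gamma_+(t)}^2-\abs{\gamma_-(t)}^2=\abs{\beta(t)}^2-\abs{x\alpha(t)}^2\). So~\eqref{eq:balance} remains true if we replace \(\alpha\) and~\(\beta\) by
\[
(1-x^*x)^{1/2}\alpha\oplus\gamma_-\qquad\text{and}\qquad\gamma_+ ,
\]
using \(\HH\oplus\HH\cong\HH\). Since \(\eps\le\mu/3\),
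\[
\norm{\gamma_+(t_k)}\le\tfrac12\bigl(r(2\mu+\eps)+r^{-1}\eps\bigr)=\sqrt{\eps(2\mu+\eps)}\le\sqrt{7/9}\,\mu .
\]
After finitely many such steps, \(\mu<3\eps\).
\end{proof}

Next we align these approximations so that they converge. The pattern is familiar from Arveson's proof that limits of liftable maps are liftable~\cite{Arveson}; here the alignment is done by isometric dilations.

\begin{proposition}
\label{pro:embed}
If~\(\E\) is countably \(\QG\)-generated and all its coefficients lie in~\(\Four\), then there is an equivariant isometry \(\E\to\HH\).
\end{proposition}

\begin{proof}
Let \(\E=[\zeta_1,\zeta_2,\dotsc]\) with \(\norm{\zeta_k}\le1\). Lemma~\ref{lem:local} gives contractions \(R_n\in N(\E,\HH)\) and vectors \(h_{n,k}\in\HH\) with
\[
\norm{R_n\zeta_k-h_{n,k}}<4^{-n},\qquad\norm{R_n^*h_{n,k}-\zeta_k}<4^{-n}\qquad\text{for \(k\le n\).}
\]
Applying Lemma~\ref{lem:transfer} to \(R_nR_{n+1}^*\in N(\HH)\), we get contractions \(x_n\in\BG(\HH)\) with
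\[
\norm{x_nh_{n+1,k}-h_{n,k}}<2\cdot4^{-n},\qquad\norm{x_n^*h_{n,k}-h_{n+1,k}}<2\cdot4^{-n}\qquad\text{for \(k\le n\).}
\]
Let \(d_n\defeq(1-x_n^*x_n)^{1/2}\). Then
\[
\norm{d_nh_{n+1,k}}^2\le\norm{h_{n+1,k}}\,\norm{(1-x_n^*x_n)h_{n+1,k}}\le8\cdot4^{-n}.
\]
Let \(\iota_n\colon\HH\to\HH^\infty\) be the inclusion of the \(n\)th summand. Define
\[
U_1\defeq\iota_1,\qquad U_{n+1}\defeq U_nx_n+\iota_{n+1}d_n .
\]
By induction, \(U_n\) is an adjointable equivariant isometry into the first~\(n\) summands. For \(k\le n\),
\[
\norm{U_{n+1}h_{n+1,k}-U_nh_{n,k}}\le2\cdot4^{-n}+3\cdot2^{-n}.
\]
Hence \(h_k\defeq\lim_nU_nh_{n,k}\) exists in~\(\HH^\infty\). We have \(U_nR_n\zeta_k\to h_k\) and \(R_n^*R_n\zeta_k\to\zeta_k\) in norm, so \(\abs{h_k}^2=\abs{\zeta_k}^2\).

Let \(R\in N(\E,\HH^\infty)\) be a weak\(^*\) cluster point of the contractions \(U_nR_n\). Then \(R\zeta_k=h_k\), and so the positive operator \(1-R^*R\) annihilates each~\(\zeta_k\). By~\eqref{eq:commute}, \(R\) maps \(\E=[\zeta_1,\zeta_2,\dotsc]\) into~\(\HH^\infty\) and \(1-R^*R\) vanishes on~\(\E\). Thus~\(R\) is an equivariant isometry \(\E\to\HH^\infty\cong\HH\).
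\end{proof}

\section{The Stabilisation Theorem}
\label{sec:stab}

The equivalence of (1) and~(3) in the following theorem is \cite[Theorem 6.1]{BM} when~\(\E\) is countably generated as a Hilbert module. The other four conditions are the new ones.

\begin{theorem}
\label{the:main}
Let~\(\QG\) be a locally compact quantum group, let~\(B\) be a \(C^*\)-algebra with a coaction of~\(\QG\), and let~\(\E\) be a countably \(\QG\)-generated equivariant Hilbert \(B\)-module. The following conditions are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \(\E\oplus B\otimes\LL^\infty\cong B\otimes\LL^\infty\) by an equivariant unitary;
\item there is an equivariant isometry, not necessarily adjointable, from~\(\E\) into some square-integrable module;
\item \(\E\) is square-integrable;
\item the vectors~\(\xi\) for which~\(c_{\xi\xi}\) is square-integrable are dense in~\(\E\);
\item \(\E\) has a \(\QG\)-generating set~\(S\) such that~\(c_{\xi\eta}\) is square-integrable for all \(\xi,\eta\in S\);
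\item all coefficients of~\(\E\) belong to~\(\Four\).
\end{enumerate}
Without the countability assumption, \textup{(2)} and~\textup{(3)} are still equivalent and imply \textup{(4)} and~\textup{(5)}, each of which implies~\textup{(6)}.
\end{theorem}

\begin{proof}
Proposition~\ref{pro:BM}(e) gives (1)\(\Rightarrow\)(2), and Theorem~\ref{the:sub} gives (2)\(\Rightarrow\)(3). Condition~(3) clearly implies (2) and~(4), and it implies~(5) with \(S=\E_\si\). Lemma~\ref{lem:L2} gives (5)\(\Rightarrow\)(6).

Assume~(4) and fix \(s,t\in\Omega\). The sesquilinear map \((\xi,\eta)\mapsto c_{\xi(s),\eta(t)}\) on \(\E\times\E\) is bounded for the Fourier--Stieltjes norm. By Lemma~\ref{lem:L2}, it sends a dense subset of the diagonal into~\(\Four\). By continuity and polarisation, all its values lie in~\(\Four\). Since \([\E]=\E\), we get~(6).

So far, we have not used countability. With it, Proposition~\ref{pro:embed} gives (6)\(\Rightarrow\)(2). For (3)\(\Rightarrow\)(1), we recall the argument of Mingo and Phillips~\cite{MP}, as used in \cite{Meyer,BM}. Approximating the generators, we find \(\xi_n\in\E_\si\) with \(\E=[\xi_1,\xi_2,\dotsc]\). After scaling, the operators \(\KET{\xi_n}\) combine to an operator \(T\in\BG(\HH,\E)\) with dense range. Define
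\[
T'\colon\HH^\infty\to\E\oplus\HH^\infty,\qquad(h_n)\mapsto\Bigl(\sum2^{-n}Th_n,\ (4^{-n}h_n)\Bigr).
\]
We have \(2^nT'\iota_nh\to(Th,0)\) and \((T')^*(0,\iota_nh)=4^{-n}\iota_nh\). It follows that \(T'\) and its adjoint have dense range. The polar decomposition of~\(T'\) gives the unitary in~(1).
\end{proof}

\begin{corollary}
Let~\(B\) be a \(\sigma\)-unital \(C^*\)-algebra.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A coaction on~\(B\) is integrable if and only if \((h\otimes1)\delta(h^2)(h\otimes1)\) lies in \(\dom(\ID\otimes\varphi)\) for some strictly positive \(h\in B\).
\item A continuous group action on~\(B\) is integrable if~\(B\) is the closure of a union of invariant \(C^*\)-subalgebras on which the action is integrable.
\end{enumerate}
\end{corollary}

\begin{proof}
The condition in~(a) is~(5) for \(\E=B\) and \(S=\{h\}\). Conversely, an integrable coaction on~\(B\) has a strictly positive integrable element~\(h^2\) by \cite[Lemma 4.12]{BM}, and then \(h\in B_\si\). In~(b), let~\(C\) be one of the subalgebras and \(a\in C_\si\). Then \(c_{aa}\in L^2(G,C)\subseteq L^2(G,B)\). So~(4) holds for \(\E=B\).
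\end{proof}

\subsection{The number of copies}

A finitely generated module does not need all of~\(\HH\).

\begin{theorem}
\label{the:copies}
Let~\(\E\) be \(\QG\)-generated by \(n\) vectors. Then the conditions in Theorem~\textup{\ref{the:main}} hold if and only if there is an equivariant isometry \(\E\to(B\otimes\LL)^n\).
\end{theorem}

The number~\(n\) is optimal: take a finite group, \(B=\C\), and \(\E=\LL^n\).

\begin{proof}
Such an isometry gives~(2). For the converse, put \(\F\defeq(B\otimes\LL)^n\). We start with an observation. Let \(a\in\BG(\F)\) be invertible, let~\(d\) be an adjointable equivariant operator defined on~\(\F\), and suppose that \(q\defeq a^*a\pm d^*d\) is positive and invertible. Then there is an invertible \(a'\in\BG(\F)\) with
\begin{equation}
\label{eq:root}
(a')^*a'=q,\qquad\norm{(a'-a)v}\le\norm{dv}\quad\text{for all \(v\in\F\).}
\end{equation}
Indeed, put \(c\defeq da^{-1}\) and \(a'\defeq(1\pm c^*c)^{1/2}a\). The inequality \((\sqrt{1\pm s}-1)^2\le s\) on the spectrum of \(c^*c\) gives \((a'-a)^*(a'-a)\le d^*d\).

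Let \(\E=[\xi_1,\dotsc,\xi_n]\) be square-integrable. Choose \(\xi_{k,i}\in\E_\si\) with \(\norm{\xi_{k,i}-\xi_i}\le4^{-k}\). Define operators in \(\BG(\F,\E\oplus\F)\) by
\[
T_kv\defeq\Bigl(\sum_{i=1}^n\KET{\xi_{k,i}}v_i,\ 4^{-k}v\Bigr),\qquad
d_k^\pm\defeq\tfrac12\bigl(2^{-k}(T_{k+1}+T_k)\pm2^k(T_{k+1}-T_k)\bigr).
\]
Each \(T_k^*T_k\) is invertible, and
\[
T_{k+1}^*T_{k+1}=T_k^*T_k+(d_k^+)^*d_k^+-(d_k^-)^*d_k^- .
\]
Start with \(a_1\defeq(T_1^*T_1)^{1/2}\) and apply~\eqref{eq:root} twice at each step, first with the plus sign. We get invertible operators \(a_k\in\BG(\F)\) with \(a_k^*a_k=T_k^*T_k\) and
\begin{equation}
\label{eq:Cauchy}
\norm{(a_{k+1}-a_k)v}\le2^{-k}\norm{(T_{k+1}+T_k)v}+2^k\norm{(T_{k+1}-T_k)v}.
\end{equation}

Let~\(\mathcal D\) be the set of pairs \((v,\zeta)\in\F\oplus\E\) with \(\sup_k4^k\norm{T_kv-(\zeta,0)}<\infty\). This is a \(B\)-submodule, and it is stable under the maps \(w\mapsto(\omega\star w)b\). For \(\omega\in\I\), equation~\eqref{eq:KET} shows that it contains the pair consisting of \(b\otimes v_\omega\) in the \(i\)th summand and \((\omega\star\xi_i)b\). So its image in~\(\E\) is dense. If \((v,\zeta)\in\mathcal D\), then \((a_kv)\) converges by~\eqref{eq:Cauchy}, and \(\abs{\lim a_kv}^2=\lim\abs{T_kv}^2=\abs\zeta^2\). Hence \(\zeta\mapsto\lim a_kv\) is well defined and extends to an isometry \(\E\to\F\). It commutes with the maps \(w\mapsto(\omega\star w)b\), so it is equivariant.
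\end{proof}

\begin{corollary}[Godement's Theorem with coefficients]
Let a locally compact group~\(G\) act continuously on~\(B\) and on a Hilbert \(B\)-module~\(\E\). If \(\xi\in\E\) and \(c_{\xi\xi}\in L^2(G,B)\), then \(c_{\xi\xi}=c_{\alpha\alpha}\) for some \(\alpha\in L^2(G,B)\).
\end{corollary}

\begin{proof}
Here~\([\xi]\) is an equivariant module that contains~\(\xi\), and it satisfies~(5) with \(S=\{\xi\}\). Let~\(\alpha\) be the image of~\(\xi\) under the isometry of Theorem~\ref{the:copies}.
\end{proof}

\subsection{Modules that are not countably generated}

For large modules, stabilisation may fail even for the trivial group. Under the usual assumptions on \(\QG\) and~\(B\), there is no further obstruction.

\begin{theorem}
\label{the:large}
Let~\(\LL\) be separable and let~\(B\) be \(\sigma\)-unital. For any equivariant module~\(\E\), the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
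\item \(\E\oplus\HH\otimes\ell^2(I)\cong\HH\otimes\ell^2(I)\) equivariantly for some set~\(I\);
\item \(\E\) satisfies one of the conditions \textup{(2)--(6)} in Theorem~\textup{\ref{the:main}} and, with the coaction forgotten, is an orthogonal direct summand of \(B\otimes\ell^2(I)\) for some set~\(I\).
\end{enumerate}
\end{theorem}

\begin{proof}
Condition~(i) gives~(2) and hence~(ii). Assume~(ii), so that~(6) holds. Let \(p\colon B\otimes\ell^2(I)\to\E\) be the orthogonal projection and let \(h\in B\) be strictly positive. The vectors \(\xi_i\defeq p(h\otimes e_i)\) generate~\(\E\), and any vector in~\(\E\) is orthogonal to all but countably many of them. Since \(L^1(\QG)\) is separable, \([\xi_i]\) is generated as a Hilbert module by countably many vectors \((\omega\star\xi_i)h\). So for fixed~\(i\) and all but countably many~\(j\), we have \(\xi_j\perp[\xi_i]\). This means \(c_{\xi_i\xi_j}=0\), and then \([\xi_i]\perp[\xi_j]\) by Lemma~\ref{lem:orthogonal}.

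Thus the equivalence relation on~\(I\) generated by \([\xi_i]\not\perp[\xi_j]\) has countable classes~\(C\), and~\(\E\) is the orthogonal direct sum of the submodules \(\E_C\defeq[\{\xi_i\mid i\in C\}]\). The projection onto~\(\E_C\) is adjointable, and it is equivariant by Lemma~\ref{lem:support}. So~\(\E_C\) is an equivariant module, \(\QG\)-generated by the projections of the~\(\xi_i\) with \(i\in C\). It inherits~(6). Apply Theorem~\ref{the:main} to each~\(\E_C\) and add up.
\end{proof}

\subsection{Counterexamples}

In the following examples, \(G=\Z\) acts trivially on the coefficient algebra. We identify \(\ell^2(\Z)\) with \(L^2(\T)\), so that the generator acts by multiplication with~\(z\). Integrals refer to normalised Lebesgue measure. The coefficient algebras are unital, so a coefficient~\(c\) is square-integrable if and only if \(\sum_nc(n)^*c(n)\) converges in norm.

The exponent~\(2\) in (4) and~(5) cannot be raised, even for \(B=\C\). There are singular measures on~\(\T\) whose Fourier coefficients lie in~\(\ell^p\) for all \(p>2\) (see \cite[Chapter XII]{Zygmund}), and their \(L^2\)-spaces do not embed into \(L^2(\T)^\infty\).

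\begin{example}
The isometry in~(2) cannot be replaced by an isomorphism of small distortion, and convergence in~(5) cannot be replaced by boundedness. Let \(B=\mathcal C(\{1,2,\dotsc,\infty\})\) and \(0<\eps<1\). Let~\(\E\) be the module \(B\otimes L^2(\T)\) with the new inner product
\[
\langle\xi,\eta\rangle(k)\defeq\int\overline{\xi_k(z)}\,\eta_k(z)\,(1+\eps\operatorname{Re}z^k)\,\dd z
\]
for finite~\(k\), and the usual one at \(k=\infty\). This is continuous in~\(k\) by the Riemann--Lebesgue Lemma. The identity map \(B\otimes L^2(\T)\to\E\) is an equivariant module isomorphism that changes \(\abs\xi^2\) by a factor between \(1-\eps\) and \(1+\eps\). The constant function~\(1\) \(\QG\)-generates~\(\E\). For \(n\ne0\), the element \(c_{11}(n)\) is \(\eps/2\) times the characteristic function of the point~\(\abs n\). So the partial sums of \(\sum_n\abs{c_{11}(n)}^2\) are bounded. But \(\norm{c_{11}(n)}\) does not tend to~\(0\), whereas all coefficients of~\(\HH\) vanish at infinity. Hence~(1) fails.
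\end{example}

\begin{example}
Without countability, (4) does not imply~(3). Let \(D\defeq\prod_{k\ge1}\mathbb M_k\), with the closed ideal \(D_0\defeq\bigoplus_k\mathbb M_k\), and let \(\F\defeq D\otimes L^2(\T)\). We view elements of~\(\F\) as sequences of functions \(\xi_k\in L^2(\T,\mathbb M_k)\), with inner product \((\int\xi_k^*\eta_k)_k\). Let~\(I\) be the set of all sequences \(\theta=(\theta_k)\) in~\(\T\). Using matrix units~\(e_{1l}\), put
\[
u_{\theta,k}(z)\defeq k^{-1/2}\sum_{l=1}^k(\theta_kz)^le_{1l},\qquad p_{\theta,k}\defeq u_{\theta,k}^*u_{\theta,k}.
\]
The values of~\(p_{\theta,k}\) are projections, and the mean of \(p_{\theta,k}(z)\) over either \(z\) or~\(\theta_k\) is~\(1/k\). So \(u_\theta\) and~\(p_\theta\) lie in \(D_0\otimes L^2(\T)\), and pointwise multiplication by them maps~\(\F\) contractively into \(D_0\otimes L^2(\T)\). We get equivariant isometries
\[
R_\theta\colon\F\to\F^2,\qquad\xi\mapsto(u_\theta\xi,\ \xi-p_\theta\xi).
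\]

We claim that if \(\norm{\xi-1}\le1/2\), then for uncountably many~\(\theta\) the coefficient~\(c\) of \(R_\theta\xi\) and \((1,0)\) is not square-integrable. All \(c(n)\) lie in~\(D_0\). By Parseval's identity, the \(k\)th components of \(c(n)^*c(n)\) add up to
\[
\int u_{\theta,k}\xi_k\xi_k^*u_{\theta,k}^*=e_{11}\int\Tr(p_{\theta,k}\xi_k\xi_k^*).
\]
The mean of the last integral over~\(\theta_k\) is \(k^{-1}\int\Tr(\xi_k^*\xi_k)\ge1/4\). So we may choose~\(\theta_k\) for \(k\ge2\) to make it at least~\(1/4\), leaving~\(\theta_1\) arbitrary. Then \(\sum_nc(n)^*c(n)\) cannot converge in norm, because its sum would lie in~\(D_0\). This proves the claim.

Let \(I^+=I\cup\{\infty\}\) be the one-point compactification of the discrete set~\(I\), and let \(B\defeq\mathcal C(I^+,D)\). Let~\(\E\) consist of the families~\(\zeta\) with \(\zeta_\infty\in\F\), \(\zeta_\theta\in\F^2\) for \(\theta\in I\), and
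\[
\lim_{\theta\to\infty}\norm{\zeta_\theta-R_\theta\zeta_\infty}=0 .
\]
With pointwise operations, this is an equivariant Hilbert \(B\)-module. Consider those~\(\zeta\) for which \(\zeta_\infty\) and finitely many~\(\zeta_\theta\) are trigonometric polynomials, and \(\zeta_\theta=R_\theta\zeta_\infty\) for all other~\(\theta\). They are dense, and their coefficients~\(c_{\zeta\zeta}\) have finite support. So~(4) holds.

Now let \(\zeta\in\E\) be any vector with \(\norm{\zeta_\infty-1}<1/2\). We have \(\zeta_\theta=R_\theta\zeta_\infty\) for all but countably many~\(\theta\), and hence for some~\(\theta\) as in the claim. Let \(\eta\in\E\) be \((1,0)\) at this~\(\theta\) and zero elsewhere. Then~\(c_{\zeta\eta}\) is not square-integrable. Thus~\(\E_\si\) misses a non-empty open set.
\end{example}

\section{Conclusion}

For countably generated modules, equivariant stabilisation is governed by the same conditions as for Hilbert space representations. It can be read off from the coefficients of a generating set, it is inherited by submodules, and the number of generators bounds the number of copies of the regular module needed for an embedding. As in~\cite{BM}, no regularity of the quantum group and no continuity of the coactions is required.

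The result on submodules holds in all cardinalities, while the criteria in terms of coefficients do not. Theorem~\ref{the:large} settles the stabilisation problem for arbitrary modules when~\(\LL\) is separable and~\(B\) is \(\sigma\)-unital. We have not determined when a module that is not countably \(\QG\)-generated stabilises if one of these two assumptions fails.

\end{document}
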